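# Exact Nucleation Barrier of Polymorphic Ice in the Broken-Bond Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ice I can nucleate with any sequence of cubic and hexagonal bilayers. Layer models of this polymorphism count the sequences but treat the surface of the nucleus as independent of them. We remove this assumption in the broken-bond model by optimizing over all molecular clusters and all stacking sequences together. We prove an asymptotically sharp inequality between the surface, size and cubicity of a cluster. It gives the leading-order nucleation barrier for every ratio $r<1$ of the cubic penalty to the driving force. For $0<r<r_c$, where $0.082<r_c<1/12$, neither pure polymorph is optimal, and the barrier is attained by a trigonal nucleus with a hexagonal belt between two cubic caps. At $r_c$ the cubicity of the critical nucleus jumps from above 0.4 to zero. All results are analytical.

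Freshly nucleated ice is usually a mixture of hexagonal (Ih) and cubic (Ic) layers, although Ih is the stable bulk phase[1]. Quigley[2], Lupi *et al.*[3] and Cheng *et al.*[4] explained this by balancing a bulk penalty against the entropy of the sequence. Li *et al.*[5] sampled the polymorphs in all-atom simulations and corrected that entropy for periodic cells. Their free energy has a cubicity term, a fault term, a layer entropy and a surface term. They evaluated it for fully frozen cells, where the surface term vanishes.

For a compact nucleus of $N$ molecules, however, the surface term is of order $N^{2/3}$ and the layer entropy only of order $N^{1/3}$. Any fixed relative dependence of the surface on the stacking therefore dominates in large nuclei. Takahashi[6] pointed out such a dependence by counting broken bonds on cubic octahedra and hexagonal prisms. For sticky spheres, Cicalese *et al.*[7] rigorously compared the optimal shapes of the two pure close packings. These comparisons use the Wulff construction, which needs a homogeneous crystal. It does not apply when the stacking varies across the nucleus and is itself unknown, and we know of no earlier solution of that problem.

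In this paper we solve it for ice. A stacking is a sequence of signs $\eta_j=\pm1$ with partial sums $t_j=t_{j-1}+\eta_j$. Bilayer $j$ has a lower sheet $\{y\in\mathbb Z^3:\sum y_i=t_{j-1}\}$ and an upper sheet $\{y\in\mathbb Z^3:\sum y_i=t_j\}$. A lower site is bonded to the three upper sites obtained by adding $\eta_j$ to one coordinate. An upper site $y$ is bonded vertically to the lower site $y$ of the next bilayer. Horizontal positions are projections along $(1,1,1)$, so $t_j \bmod 3$ is the usual label A, B or C. The molecules at the junction of bilayers $j$ and $j+1$ are cubic if $\eta_j=\eta_{j+1}$, and hexagonal otherwise.

A cluster is any finite set of sites. If it has $N$ molecules, of which $N_c$ are cubic, and $b$ bonds to unoccupied sites, its free energy is

$$G=Jb-\Delta\mu\,N+\varepsilon N_c=Jb-\Delta\mu\,V,\qquad V=N-rN_c,\qquad r=\varepsilon/\Delta\mu. \quad (1)$$

Here $J$ is the cost of a broken bond, $\Delta\mu$ is the driving force for Ih, and $\varepsilon$ is the cubic penalty. We take $0\le r<1$ and write $\rho=1-r$. For $0\le u\le v\le1$ put $a=3-u^2$, $k=v-u$ and $I=9k-v^3+u^3$, and define

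$$g(r)=\min_{u,v}F_r(u,v),\qquad F_r(u,v)=\frac{3(3-v^2+6k)}{a^2}-\frac{6\rho I}{a^3}. \quad (2)$$

**Theorem 1.** There is an absolute constant $K$ such that every nonempty cluster in every stacking satisfies

$$b\ \ge\ (1-KN^{-1/6})\left[\tfrac{81}{2}\,g(r)\right]^{1/3}(N-rN_c)^{2/3}. \quad (3)$$

For each $r$, the constant $g(r)$ is best possible.

No shape or periodicity is assumed. Maximizing Eq. 3 over $r$ bounds the surface term at any given cubicity $N_c/N$.

A pathway is a sequence of clusters in one stacking that starts from the empty set, changes by one molecule at a time, and ends with $G<0$. The barrier $\Gamma$ is the highest $G$ on a pathway, minimized over pathways and stackings.

**Theorem 2.** As $\Delta\mu/J\to0$ at fixed $r$,

$$\Gamma=\big(6g(r)+o(1)\big)\,J^3/\Delta\mu^2. \quad (4)$$

An optimal nucleus is a prism of Ih between two mirror-image caps of Ic (Section S-V). Its sections are hexagons of equal perimeter. If $(u,v)$ minimizes Eq. 2, their alternate sides are in the ratio $(1+u):(1-u)$ in the belt and $(1+v):(1-v)$ on the end faces. Its cubicity is

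$$C=\frac{3I}{a^3g(r)+3rI}. \quad (5)$$

**Theorem 3.** The function $g$ is concave and nondecreasing, with $g(0)=8/9$. It equals 1 exactly for $r\ge r_c$, where $0.082<r_c<1/12$. Take any clusters with $N\to\infty$ that attain Eq. 3 asymptotically, and let $C$ be a limit point of their cubicities. Then $0.4<C<1$ if $0<r<r_c$, and $C=0$ if $r>r_c$.

The end values $8/9$ and $1$ belong to the octahedron and prism of Ref. 6. Comparing only those two shapes gives a switch from pure Ic to pure Ih at $r=1-2\sqrt2/3\approx0.057$. In fact mixed nuclei beat both throughout $0<r<r_c$. For example, the nucleus $(u,v)=(1/4,5/6)$ ties with pure Ih at $r\approx0.08205$, where its cubicity is about 0.53. At the true transition the Ih nucleus holds about $12(r_cJ/\varepsilon)^3$ molecules, or $5\times10^4$ for $J/\varepsilon=200$.

In summary, surface geometry alone produces mixed critical nuclei and a discontinuous loss of cubicity, without any stacking entropy. It also produces threefold symmetry, which Murray *et al.*[8] have linked to stacking disorder in atmospheric crystals. The theorems concern faceted, low-temperature surfaces and a single stacking axis. They omit thermal roughening, strain and intersecting faults, so they are not quantitative predictions for the simulations of Ref. 5. Cheng *et al.*[4] resolved no interfacial difference between pure Ic and Ih nuclei in mW water at 240 K, and the effect may be much weaker at such an interface.

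**REFERENCES**

1. Malkin, T. L. *et al.* Stacking disorder in ice I. *Phys Chem Chem Phys* **17**, 60-76 (2015).
2. Quigley, D. Thermodynamics of stacking disorder in ice nuclei. *J Chem Phys* **141**, 121101 (2014).
3. Lupi, L. *et al.* Role of stacking disorder in ice nucleation. *Nature* **551**, 218-222 (2017).
4. Cheng, B., Dellago, C. & Ceriotti, M. Theoretical prediction of the homogeneous ice nucleation rate: disentangling thermodynamics and kinetics. *Phys Chem Chem Phys* **20**, 28732-28740 (2018).
5. Li, M. *et al.* Atomistic view of homogeneous nucleation of water into polymorphic ices. arXiv:2111.12234 (2021).
6. Takahashi, T. On the role of cubic structure in ice nucleation. *J Cryst Growth* **59**, 441-449 (1982).
7. Cicalese, M., Kreutz, L. & Leonardi, G. P. Emergence of Wulff-crystals from atomistic systems on the FCC and HCP lattices. arXiv:2204.12892 (2022).
8. Murray, B. J. *et al.* Trigonal ice crystals in Earth's atmosphere. *Bull Am Meteorol Soc* **96**, 1519-1531 (2015).
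9. Fonseca, I. & Müller, S. A uniqueness proof for the Wulff theorem. *Proc R Soc Edinb A* **119**, 125-136 (1991).

## Supporting Information

### Section S-I. Planar inequalities

Let $\Pi=\{y\in\mathbb R^3:\sum y_i=0\}$, scaled so that the lattice $\Pi\cap\mathbb Z^3$ has unit cell area. Let $\mathbf e_i$ be the projected unit vectors and $\triangle$ their convex hull. For $p\in\Pi$, let $h(p)$ be the range and $c(p)$ the median of the three numbers $\mathbf e_i\cdot p$. These numbers sum to zero, so $|c|\le h/3$.

For a polygonal set $\omega$ with area $x$ and outer normal $\nu$, define

$$P=\int_{\partial\omega}h(\nu),\qquad D=\int_{\partial\omega}c(\nu),\qquad \sigma_\pm=\tfrac12(P\pm D).$$

The Wulff inequality[9] states that the support function of a planar convex body $W$ has boundary integral at least $2\sqrt{|W|x}$. For $|s|\le1$, $h+sc$ is the support function of $(1+s)(-\triangle)+(1-s)\triangle$, which has area $3-s^2$. Hence

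$$P-s|D|\ge2\sqrt{(3-s^2)x}\quad(0\le s\le1),\qquad P^2\ge3D^2+12x. \quad (S1)$$

The second inequality is the first with $s=3|D|/P$. Taking $s=1$ gives $2\sigma_\pm\ge2\sqrt{2x}$, which is at least $4x$ when $x\le\frac12$. Intersecting $\omega$ with a convex polygon increases neither $\sigma_+$ nor $\sigma_-$, by Jensen's inequality applied to one half-plane at a time.

A *hexagon* is a set $\{y\in\Pi:\alpha_i\le y_i\le\beta_i\}$. Its *sums* are $S_+=\sum\beta_i$ and $S_-=-\sum\alpha_i$, and its *size* is $n=(S_++S_-)/3$. The *hull* of a connected $\omega$ is the smallest hexagon containing it. Taking the convex hull does not increase $\sigma_\pm$, and for convex sets $\sigma_\pm=S_\pm$ by the symmetry of mixed areas. The hull therefore satisfies

$$S_\pm\le\sigma_\pm(\omega),\qquad x\le\tfrac12S_\pm^2,\qquad x\le A(S_+,S_-), \quad (S2)$$

where $A=(4S_+S_--S_+^2-S_-^2)/6=[3n^2-(S_+-S_-)^2]/4$.

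For $n\le1$ define

$$s_n(x)=\min\Big\{1,\ \frac{3n-4x}{\sqrt{3n^2-4x}}\Big\}.$$

The fraction is nonincreasing in $n$, because its derivative has the sign of $x(n-1)$. Thus $s_n\ge s_1=\min\{1,\sqrt{3-4x}\}$. We set $s_1=0$ for $x\ge\frac34$.

**Lemma 1.** If $\omega$ lies in a hexagon of size $n\le1$, then $P-4x\ge s_n(x)|D|$.

*Proof.* If $P\le3n$, use Eq. S1 and the monotonicity just noted between $P/3$ and $n$. If every component has area at most $\frac12$, then $P-|D|\ge4x$.

Otherwise $P>3n$ and some component has area $x_1>\frac12$. Let its hull have size $n'\le n$. By Eq. S2 this component has

$$2\sigma_\pm\ge3n'-\sqrt{3n'^2-4x_1}\ge3n-\sqrt{3n^2-4x_1},$$

since the middle expression decreases in $n'$ while $n'^2\le2x_1$. The other components contribute at least $2\sqrt{x-x_1}$. Hence $P-|D|\ge3n-\sqrt{3n^2-4x}$. With $s=s_n(x)$,

$$P-s|D|=(1-s)P+s(P-|D|)\ge3n-s\sqrt{3n^2-4x}\ge4x.\qquad\square$$

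Next put $\delta=1-n$, $q=3n\delta$ and $\gamma(d)=d-q-d^2$. For $\frac{11}{12}\le n\le1$ we have $q<\frac14$, and the roots $d_\pm$ of $\gamma$ satisfy $\delta\le d_-<\frac12<d_+\le n$. Let $\tilde\gamma=\gamma$ on $[\delta,d_+]$ and $\tilde\gamma=0$ elsewhere.

**Lemma 2.** Let $\omega$ have area $x>\frac12$ and lie in a hexagon of size $n\in[\frac{11}{12},1)$, with $e=|S_+-S_-|$. For the sign with the smaller sum, $4x-2\sigma\le\tilde\gamma(e)$. For the other sign, $4x-2\sigma\le-\max\{\tilde\gamma(e),0\}$.

*Proof.* Fix a sign. Call its sum $S$ and the other $\bar S$, and put $d=\bar S-S=\pm e$. Since $x>\frac12$, both sums exceed 1, so $e<1$ and $\bar S<2$. Call a component *large* if its hull sum $S'$ for this sign is at least $\bar S/2$.

By Eq. S2, a large component contributes at most $4A(S',\bar S)-2S'$ to $4x-2\sigma$. This is a concave quadratic in $S'\le S$. At $S'=S$ it has value $\gamma(d)$ and slope $2(d-\delta)$, and its overall maximum is $\gamma(d)+\frac32(d-\delta)^2$. The contribution is therefore at most:

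- $\gamma(e)$, if $d=e\ge\delta$;
- $\delta-q+\frac32\delta^2<0$, if $d=e<\delta$;
- $-e+e^2-q+6\delta^2\le-(e-e^2)$, if $d=-e$, using $(e+\delta)^2\le\frac43e^2+4\delta^2$.

At most one component has area above $\frac12$, and it is large. Components of smaller area contribute at most zero. This proves the lemma when a large component exists.

If none is large, a component of area $x'$ has $2\sigma\ge2S'\ge4x'/S'\ge8x'/\bar S$. Summing gives $4x-2\sigma\le2-8/(3+d)$. This is negative, and at most $-\frac27$ when $d\le\frac12$. Since $|\tilde\gamma|\le\frac14$, and $\tilde\gamma(e)\ge0$ for $e\ge\frac12$, the lemma follows. $\square$

### Section S-II. The function $g$

Each $F_r$ is affine and nondecreasing in $r$, and $F_r(0,0)=1$. So $g$ is concave, nondecreasing and at most 1. Put

$$\xi=au,\qquad \xi_0=k(12-11k)/4,\qquad \pi(k)=72-288k+352k^2-121k^3.$$

Expanding Eq. 2 with $I=k[3a-k(3u+k)]$ gives

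$$2a^3(F_r-1)=Q-(1-12r)I,$$

$$Q=2(\xi-\xi_0)^2+\tfrac18k\,\pi(k)+11k^2u^3-3k(1-2k)u^2. \quad (S3)$$

We claim that, away from $u=v=0$, we have $Q>0$, and moreover $Q>0.144k$ when $k\le0.48$. Note that $\pi''\ge220$ on $[0,\frac23]$ and $\xi_0\le\frac9{11}$.

- Let $k\le\frac12$ and $u\le\frac12$. The tangent at $\frac12$ gives $\pi\ge\frac78+13(1-2k)$. Thus $Q\ge2(\xi-\xi_0)^2+k[\frac7{64}+\frac78(1-2k)]$.
- Let $k\le\frac12$ and $u>\frac12$. Then $Q\ge2(\frac{11}8-\frac9{11})^2-\frac38>0.24$.
- Let $\frac12\le k\le\frac23$. From $\pi(0.6)=-0.216$ and $\pi'(0.6)=3.72$ we get $\pi>-\frac13$. If $u\ge\frac15$, then $11k^2u^3>k/24$. If $u<\frac15$, then $2(\xi-\xi_0)^2>2(\frac79-\frac35)^2>k/24$.
- Let $k\ge\frac23$. Then $\pi(k)\ge\pi(\frac23)>0$.

This proves the claim. Hence $g(r)=1$ exactly when $r\ge r_c:=\sup_{k>0}(1-Q/I)/12$. At $(u,v)=(\frac14,\frac56)$ we have $Q<0.072$ and $I>4.68$, so $r_c>0.082$. Because $I\le9k$, values above 0.082 occur only for $k>0.48$. The supremum is therefore attained at such a point, and $r_c<\frac1{12}$.

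It now suffices to prove Eq. 3 for $r\le\frac1{12}$, since for larger $r$ it is weaker than at $\frac1{12}$. We assume this through Section S-IV.

Put $n=3\rho/a$, $d_0=un=\sqrt{3n(n-\rho)}$ and $d_1=vn$. Then

$$\tfrac34\rho^2F_r=U(n,d_1):=\tfrac34n\rho-\tfrac12\int_{d_0}^{d_1}\gamma.$$

Let $U_*=\frac34\rho^2g(r)$. For $\rho\le n\le1$ we have $d_0\le\frac12<d_+\le n$, and so

$$U_*\le\tfrac34\rho^2,\qquad U_*\le U(n,d_+),\qquad U_*\le U(1,1)=\int_0^{3\rho/4}s_1=\tfrac23-\tfrac16(3r)^{3/2}. \quad (S4)$$

For $n\ge1$, write $x(d)=(3n^2-d^2)/4$, so that $U=x(d_1)+\frac12\int_{d_0}^{d_1}(3n-4x)$. The identity

$$(3n-4x)^2-(3-4x)d^2=12x(n-1)^2$$

gives $3n-4x\ge s_1(x)d$. Hence $U\ge\int_0^{3n\rho/4}s_1\ge U(1,1)$. So Eq. 2 has a minimizer with $3\rho\le a$, and $g(0)=\frac43\cdot\frac23=\frac89$.

### Section S-III. From clusters to polyhedra

Let $m(z)\in\{0,\pm1\}$ be piecewise constant. For a function $f$ on $\Pi\times\mathbb R$ with horizontal gradient $\nabla f$, define

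$$E(f)=\int h(\nabla f)+|\partial_zf+m\,c(\nabla f)|.$$

Let $E(\Omega)$ be the corresponding surface integral over a bounded polyhedral set $\Omega$. Let $\mathcal V(\Omega)=2\int(1-r|m|)\,x\,dz$, where $x(z)$ is the area of the section at height $z$.

**Proposition.** $E(\Omega)^3\ge\frac{81}2g(r)\,\mathcal V(\Omega)^2$.

We prove this in Section S-IV. Here we deduce Eq. 3 from it by mollification and the coarea formula. The letter $K$ denotes various absolute constants.

Let $b_j$ count the broken bonds in bilayer $j$ and directly above it. Place a unit cell at each occupied site of its lower sheet, and let $\chi_j$ be the indicator of their union. Define $\chi_j^+$ likewise for the upper sheet. Neighbouring sites of a sheet are bonded to a common site of the bilayer. Therefore the perimeter of $\chi_j$ and the norm $\|\chi_{j+1}-\chi_j\|_1$ are at most $Kb_j$.

Mollify these indicators at a scale $R\ge1$ to obtain $f_j$ and $f_j^+$. Convolution contracts $L^1$, so

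$$b_j\ge\int\sum_i|f_j^+(y)-f_j(y-\eta_j\mathbf e_i)|+|f_{j+1}-f_j^+|.$$

Both $\|\nabla^2f_j\|_1$ and $\|\nabla f_{j+1}-\nabla f_j\|_1$ are at most $Kb_j/R$. For any three numbers, the sum of their absolute values is at least their range plus the absolute value of their median. Taylor expansion now gives

$$(1+K/R)\,b_j\ge\int h(\nabla f_j)+|f_{j+1}-f_j+\eta_jc(\nabla f_j)|. \quad (S5)$$

Divide the bilayers into blocks, going upward from below the cluster. If the next two signs differ, make those two bilayers a block with $m=0$. Otherwise make the next bilayer $j$ a block with $m=\eta_j$. On a block $[j,j']$, let $f$ interpolate linearly between $f_j$ and $f_{j'}$. Summing Eq. S5 gives $E(f)\le(1+K/R)b$, because in a double block the two $c$ terms cancel up to the permitted error.

Let $\chi=\chi_j$ for $z\in[j,j+1)$. Then $\|f-\chi\|_1\le KRb$ and $|2\int\chi-N|\le Kb$. The junction above each single block is cubic, so $2\int|m|\chi\le N_c+Kb$.

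Approximating in $W^{1,1}$, we may take $f$ piecewise linear, with polyhedral level sets $\Omega_t=\{f>t\}$. The estimates above give $\mathcal V(\Omega_t)\ge V-\Delta_t$, with $\Delta_t\ge0$ and $\int_0^1\Delta_t\,dt\le KRb$. Also $(V-\Delta)_+^{2/3}\ge V^{2/3}-\Delta V^{-1/3}$. The coarea formula and the Proposition yield

$$(1+K/R)\,b\ge\int_0^1E(\Omega_t)\,dt\ge\left[\tfrac{81}2g\right]^{1/3}V^{2/3}-KRb\,V^{-1/3}.$$

Since $V\ge\frac{11}{12}N$, the choice $R=N^{1/6}$ proves Eq. 3.

### Section S-IV. Proof of the Proposition

After an arbitrarily small rotation, $\Omega$ has no horizontal edge. Let $w$ be the outward velocity of the boundary of a section as $z$ increases, and put $T=\int_{\partial\omega}|w-m\,c(\nu)|$. Then

$$E=\int(P+T)\,dz,\qquad |x'-mD|\le T.$$

The ratio $P/x$ attains its minimum at some height $z_0$. Dilate $\Omega$ and $m$ so that this minimum is $4/\rho$. Then

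$$E-\frac{2\mathcal V}\rho\ge\int\ell\,dz,\qquad \ell:=T+|m|(P-4x)\ge0.$$

We shall show that

$$\mathcal C:=\int_{-\infty}^{z_0}\ell\,dz\ \ge\ U_*. \quad (S6)$$

The reflection $(z,m)\mapsto(-z,-m)$ gives the same bound above $z_0$. So $E\ge\mathcal V/\rho+\mathcal V/\rho+\frac32\rho^2g$, and the arithmetic-geometric mean inequality proves the Proposition.

We use the following consequence of $|x'-mD|\le T$ repeatedly. For $0\le s\le1$,

$$P-4x\ge\tau+s(x)|D|\quad\Longrightarrow\quad\ell\ge s(x)\,x'+\tau|m|. \quad (S7)$$

Write $P(z_0)=3n_0$ and $x_0=x(z_0)=\frac34n_0\rho$. By Eq. S1, $n_0\ge\rho$, so $x_0\ge\frac34\rho^2>\frac12$. Let $z_1$ be the last height before $z_0$ with $x=\frac12$. Eq. S7 with $s=s_1$ and $\tau=0$ holds at every height, so $\int_{-\infty}^{z_1}\ell\ge\frac12$. Put $\theta=\int_{z_1}^{z_0}|m|\,dz$.

**Case 1: $n_0\ge1$.** The same choice of $s$ gives $\mathcal C\ge\int_0^{3\rho/4}s_1\ge U_*$.

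**Case 2: $\theta\ge\frac12$.** On $[z_1,z_0]$ take

$$\tau=3r\rho,\qquad s^2=(1-\tfrac32r^2)(3\rho^2-4x)_+.$$

For $4x\ge3\rho^2$, the hypothesis of Eq. S7 follows from $P\ge4x/\rho$. For $2\le4x\le3\rho^2$, it follows from Eq. S1 and the identity $12x-(4x+\tau)^2=(3\rho^2-4x)(4x-3r^2)$. Using $(1-t)^{3/2}\ge1-\frac32t+\frac38t^2$ with $t=6r-3r^2\ge5r$, we obtain

$$\mathcal C\ge\tfrac12+\tfrac32r\rho+\tfrac16\sqrt{1-\tfrac32r^2}\,(1-t)^{3/2}\ge\tfrac23-r^2+\tfrac1{16}t^2\ge\tfrac23\ge U_*.$$

**Case 3: $n_0<1$ and $\theta<\frac12$.** We first confine the sections to a moving hexagon.

By Eq. S1, the areas $x_i$ of the components at $z_0$ satisfy $(\sum\sqrt{x_i})^2\le P^2/12<\frac{12}{11}x_0$. The largest component therefore has area above $\frac{11}{12}x_0$, and the others have total area $x_*\le\frac1{16}$.

Let $H$ be the hull of the largest component. Its size obeys $3n\le3n_0-\sqrt{12x_*}$. Hence that component has area at least $\frac34n\rho+\zeta$, where

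$$\zeta=\tfrac14\rho\sqrt{12x_*}-x_*\ge0.54\sqrt{x_*},\qquad\text{so that}\quad \zeta\ge x_*,\quad \tfrac43\zeta^{3/2}\ge x_*. \quad (S8)$$

By Eq. S2, $\rho\le n<1$ and $|S_+-S_-|\le d_0$, where $d_0=\sqrt{3n(n-\rho)}$.

Extend $H$ to other heights by $\alpha_i'=\beta_i'=-m/3$. Its size stays fixed. Its sides move with velocity $m\,c(\nu)$, so they add nothing to $T$. Use the superscript "in" for sections intersected with $H$, and put $x^{\rm out}=x-x^{\rm in}$. Since $\sigma_\pm^{\rm in}\le\sigma_\pm$, we have $|D-D^{\rm in}|\le P-P^{\rm in}$. Also $|(x^{\rm out})'-m(D-D^{\rm in})|\le T-T^{\rm in}$. Therefore

$$\ell-\ell^{\rm in}\ge|(x^{\rm out})'|-4|m|\,x^{\rm out}.$$

Let $M$ be the maximum of $x^{\rm out}$ on $[z_1,z_0]$. The right side integrates to at least $2M-x^{\rm out}(z_1)-x_*-4\theta M$. As $\theta<\frac12$,

$$\mathcal C\ge x^{\rm in}(z_1)+\int_{z_1}^{z_0}\ell^{\rm in}\,dz-x_*. \quad (S9)$$

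*Case 3a: $d_0\ge d_-$.* Lemma 1 with Eqs. S7 and S9 gives

$$\mathcal C\ge\int_0^{3n\rho/4+\zeta}s_n-x_*.$$

In terms of $d=\sqrt{3n^2-4x}$ we have $s_n=\min\{1,1-\gamma(d)/d\}$. The integral up to $\frac34n\rho$ thus equals $U(n,d_+)$. On the remaining interval $s_n\ge d\ge2\sqrt{3n\rho/4+\zeta-x}$, which contributes at least $\frac43\zeta^{3/2}\ge x_*$. So $\mathcal C\ge U_*$.

*Case 3b: $d_0<d_-$.* Let $z_2$ be the last height in $[z_1,z_0]$ with $x^{\rm in}=\frac12$. By Lemma 1, $x^{\rm in}(z_1)+\int_{z_1}^{z_2}\ell^{\rm in}\ge\frac12$. Beyond $z_2$ we use

$$\ell^{\rm in}\ge(x^{\rm in})'-|m|\,(4x^{\rm in}-2\sigma^{\rm in}_{-m}).$$

Define $\Phi(e)=\max_{e'\ge e}\frac12\int_e^{e'}\tilde\gamma\ge0$. It is nondecreasing on $[0,d_-]$, and $\tilde\gamma\le-2\Phi'\le\max\{\tilde\gamma,0\}$ almost everywhere.

Let $e(z)=|S_+-S_-|$. When $m\ne0$, $e$ falls at rate 2 if $S_{-m}$ is the smaller sum, and rises at rate 2 otherwise. In both situations Lemma 2 gives

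$$|m|\,(4x^{\rm in}-2\sigma^{\rm in}_{-m})\le\frac{d}{dz}\Phi(e(z)).$$

Integrating, and using $e(z_0)\le d_0$ and $\zeta\ge x_*$, we find

$$\mathcal C\ge\tfrac34n\rho-\Phi(d_0). \quad (S10)$$

If $\Phi(d_0)=0$, this is at least $\frac34\rho^2\ge U_*$. If $\Phi(d_0)>0$ and $d_0\ge\delta$, it equals $U(n,d_+)\ge U_*$.

In the remaining situation $d_0<\delta$ and $\Phi(d_0)=B(n):=\frac12\int_\delta^{d_+}\gamma>0$. With $l=d_+-\delta$, integration gives $2B=l^2[\frac23l-\frac12(1-2\delta)]$. So $B>0$ implies $l>\frac34(1-2\delta)$, and then

$$B'(n)=\tfrac32(1-2\delta)\,l-n\delta\ \ge\ \tfrac98(1-2\delta)^2-n\delta\ \ge\ \tfrac34n.$$

The last step holds because $\delta\le\frac1{12}$ gives $\frac98(1-2\delta)^2\ge\frac{25}{32}>\frac{37}{48}\ge n(\frac34+\delta)$.

Thus, as $n$ increases, $B$ stays positive and $\frac34n\rho-B(n)$ does not increase. Raise $n$ until $d_0(n)=1-n$, which occurs at some $n\le1$. There the expression equals $U(n,d_+)\ge U_*$. This proves Eq. S6. $\square$

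### Section S-V. The barrier and the critical nucleus

Put $\lambda=\Delta\mu/J$ and $V_*=12g/\lambda^3$.

*Lower bound.* By Eq. 3, a cluster with $G<0$ has $V>V_*$ when $\lambda$ is small. Each step changes $V$ by at most 1, so every pathway contains a cluster with $|V-V_*|\le1$. For that cluster Eq. 3 gives $G/J\ge(18g-12g-o(1))/\lambda^2$.

*Upper bound.* For $r<r_c$, choose a minimizer of Eq. 2 with $3\rho\le a$; then $u\le\frac12$. For $r\ge r_c$, take $u=v=0$. Put

$$n_*=\frac6{\lambda a},\qquad L=n_*\,\frac{a+6rk}{6-a}.$$

The inequality $a(1+k)\ge6\rho k$ shows that $L\ge kn_*$.

In $L$ consecutive bilayers, occupy the sites whose coordinates lie in a cube of side $n$ in $\mathbb Z^3$ with a fixed centre. Let $d/2$ be the excess of the label $t_j$ over the coordinate sum of that centre, so $d$ changes by $\pm2$ per bilayer. Choose the stacking so that $d$ falls from $vn_*$ to $un_*$, alternates there, and rises again to $vn_*$. Each cap then has $kn_*/2$ cubic bilayers, and the belt is hexagonal. Rounding changes $G/J$ by $O(1/\lambda)$.

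Let $x$ be the number of molecules per sheet and $P$ the number of broken bonds per bilayer. Up to errors $O(n)$ and $O(1)$ respectively, slicing the cube gives

$$x=\tfrac14(3n^2-d^2),\quad P=3n\qquad(d\le n),$$

$$x=\tfrac18(3n-d)^2,\quad P=3n-\tfrac32(d-n)\qquad(n\le d\le3n),$$

and the slice is empty for $d>3n$. In each range $\partial_nx=P/2$. Vertical bonds are broken only on the two end faces. With $\lambda_z=\lambda$ in the belt and $\lambda_z=\rho\lambda$ in the caps,

$$G/J=\mathcal G(n)+O(1/\lambda),\qquad \mathcal G(n)=2x(n,vn_*)+\int_0^L(P-2\lambda_zx)\,dz.$$

At $n=n_*$ the belt contributes zero, and the caps hold $N_c\sim n_*^3I/6$ molecules. Substitution gives $\mathcal G(n_*)=6F_r(u,v)/\lambda^2=6g/\lambda^2$.

We check that this is the maximum of $\mathcal G$. We have

$$\mathcal G'(n)=P(n,vn_*)+\int_0^L(\partial_nP-\lambda_zP)\,dz,\qquad\int_0^L\lambda_z\,dz=1+L/n_*.$$

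- If $n\le vn_*/3$, then $\lambda n\le1$, so the integrand is nonnegative.
- If $vn_*/3<n<un_*$, all sections are triangles, and $\partial_nP=\frac92>18u/a\ge\lambda P$.
- Otherwise the triangular sections have total thickness $(vn_*-n)_+$. Their extra $\frac32$ in $\partial_nP$ cancels the amount by which $P(n,vn_*)$ falls short of $3n$. Hence $\mathcal G'\ge3L(1-n/n_*)$, with equality for $n\ge vn_*$.

So $\mathcal G$ has its unique maximum at $n_*$ and becomes negative at some $n=O(1/\lambda)$. To pass from side $n$ to side $n+2$, add the new molecules one at a time, completing each sheet before the next. All intermediate values of $G/J$ lie within $O(1/\lambda)$ of $\mathcal G(n)$. This proves Theorem 2.

Where this pathway crosses $V_*$, it has $b=(18g+o(1))/\lambda^2$ and so attains Eq. 3 asymptotically. This completes Theorem 1. Since the maximum of $\mathcal G$ is unique, the crossing occurs at $n\sim n_*$. Thus $N\sim V_*+rN_c$, which gives Eq. 5.

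### Section S-VI. The jump in cubicity

Section S-II proved the statements of Theorem 3 about $g$. Suppose now that clusters attain Eq. 3 asymptotically at $r$, with cubicity tending to $C$. They also obey Eq. 3 at every other $r'$, so

$$g(r')(1-r'C)^2\le g(r)(1-rC)^2. \quad (S11)$$

If $r>r_c$, the choice $r'=r_c$ forces $C=0$.

Let $0<r<r_c$. Eq. S4 gives $\rho^2g(r)<\frac89=g(0)$, so the choice $r'=0$ excludes $C=1$. Letting $r'$ decrease to $r$ in Eq. S11 gives

$$C\ge\frac{g'}{2g+rg'},$$

where $g'$ is the right derivative at $r$. By concavity, $g'$ is at least $\partial_rF_r=6I/a^3$ evaluated at a point that attains $r_c$. Such a point has $k>0.48$ and hence $u<0.52$. Therefore

$$g'\ge\frac{18}{a^3}\int_u^{u+0.48}(3-t^2)\,dt\ge\frac{8.64\,(a-0.33)}{a^3}>0.85,$$

since $2\le a\le3$. Finally $C\ge0.85/(2+0.85/12)>0.4$, which completes Theorem 3. $\square$
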